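\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Optimal time decay and asymptotic profile of arbitrarily large weak solutions to a kinetic-fluid-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
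We study the Vlasov-Poisson-Fokker-Planck/Navier-Stokes-Poisson (VPFP/NSP) system in $\R^3$ with pressure $\varrho^\gamma$. Chen, Li and Zhong showed that small smooth perturbations of the Maxwellian equilibrium decay like $(1+t)^{-3/4}$. For $\gamma\ge2$ we remove both the smallness and the smoothness. Global weak solutions exist for all data with finite relative energy and a bounded particle distribution, vacuum included, and every such solution converges to equilibrium. If the initial perturbation is integrable, the relative energy equals $(\Gamma+o(1))t^{-3/2}$, where $\Gamma$ is an explicit function of the excess mass and the total momentum, and the solution approaches a linear acoustic-diffusive wave. No a priori bound on the densities is assumed. The main step is a bound on the particle distribution that is uniform in time. It is obtained by combining Serre's compensated integrability, which exploits the Coulomb repulsion, with a De Giorgi iteration.
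\end{abstract}

\tableofcontents

\section{Introduction}
A cloud of particles moving through a gas or a liquid is commonly modeled by a kinetic equation for the particles and hydrodynamic equations for the carrier. When both phases are charged, as in hybrid descriptions of a plasma, they interact through the electric field as well as through friction. This paper is concerned with the Vlasov-Poisson-Fokker-Planck/Navier-Stokes-Poisson (VPFP/NSP) system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=\nabla_v\cdot[\nabla_vF+(v-u)F],\\
&\partial_t\varrho+\dv(\varrho u)=0,\\
&\partial_t(\varrho u)+\dv(\varrho u\otimes u)-\Delta u+\nabla p(\varrho)+\varrho E=j-nu,\\
&E=\nabla\Phi,\qquad \Delta\Phi=n-\varrho,
\end{aligned}\right.
\end{equation}
for $x,v\in\R^3$. Here $F(t,x,v)\ge0$ is the particle distribution, with density $n=\int F\,dv$ and momentum $j=\int vF\,dv$. The fluid has density $\varrho\ge0$, velocity $u$ and pressure $p(\varrho)=\varrho^\gamma$. At spatial infinity the state is the equilibrium $(F,\varrho,u)=(M,1,0)$, where $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

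Chen, Li and Zhong \cite{CLZ} determined the spectrum of the linearized system. They found that the coupling restores the sound waves which the electric field destroys in each phase taken alone. For $\gamma\ge1$ and perturbations that are small in $H^3\cap L^1$, they deduced that the solution decays at the optimal rate $(1+t)^{-3/4}$ and the field at the rate $(1+t)^{-5/4}$. We ask whether this linear behavior is the fate of every solution, however large.

Sharp decay rates for related kinetic-fluid systems are known near equilibrium; see \cite{CDM,LMW,LS2}. For large data, weak solutions in bounded domains were constructed in \cite{MV} and, for charged particles, in \cite{CLLZ}. Convergence of large solutions to equilibrium was proved in \cite{LS1} on the one-dimensional torus, and qualitative convergence in \cite{DH} for an incompressible fluid on $\mathbb T^d$. A model with locally averaged friction is treated in \cite{CS} under conditions on the fluid density. The recent whole space theory in \cite{De} concerns an incompressible fluid and covers, in dimension three, weak solutions of finite mass and small perturbations of the equilibrium. For Leray solutions of the incompressible Navier-Stokes equations, decay without smallness goes back to Schonbek \cite{Sc} and Wiegner \cite{Wi}. The results for large solutions of the compressible equations in \cite{HHW,WZ} assume that the density is bounded uniformly in time. We know of no earlier large data convergence result for \eqref{sys}.

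Set $W=\nabla_vF+(v-u)F$ and
\[
H=\int\Big(F\log\frac FM-F+M\Big)dv,\qquad D=\int\frac{|W|^2}{F}dv,\qquad
\Pi(\varrho)=\frac{\varrho^\gamma-1-\gamma(\varrho-1)}{\gamma-1}.
\]
The relative energy and its dissipation are
\[
\cE(t)=\int\Big(H+\frac{|\varrho u|^2}{2\varrho}+\Pi(\varrho)+\frac{|E|^2}2\Big)dx,\qquad
\cD(t)=\int\big(|\nabla u|^2+D\big)dx .
\]
Smooth solutions satisfy $\cE'=-\cD$. We call the data $(F_0,\varrho_0,u_0)$ \emph{admissible} if $0\le F_0\in L^\infty(\R^6)$, $\varrho_0\ge0$ and $\cE(0)<\infty$.

\begin{defn}\label{def}
A \emph{finite energy weak solution} is a distributional solution of \eqref{sys} on $t>0$, with $F,\varrho\ge0$, that has the following properties. For every $T$, $F\in L^\infty((0,T)\times\R^6)$ and $u\in L^2(0,T;H^1)$. The triple $(F,\varrho,\varrho u)$ is continuous from $[0,\infty)$ into distributions and takes admissible initial data. For $s=0$ and almost every $s>0$,
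\begin{equation}\label{EI}
\cE(t)+\int_s^t\cD\,d\tau\le\cE(s)+\cE(s)^2\qquad\text{for all }t\ge s .
\end{equation}
\end{defn}

Condition \eqref{EI} is weaker than the usual strong energy inequality, in which the last term is absent. Allowing this term simplifies the construction of solutions in the whole space.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_r$ for the $L^r$ norm in $x$ or in $(x,v)$, $(\cdot,\cdot)$ for the $L^2$ product, $\jv=(1+|v|^2)^{1/2}$ and $\hat z(\xi)=\int ze^{-ix\cdot\xi}dx$. Derivatives without a subscript act on $x$. The operator $P_R$ is the Fourier projection onto $\{|\xi|\le R\}$, and $\cS_\ell=(1-\ell^2\Delta)^{-1}$. We put
\[
\rho=\varrho-1,\quad G=F-M,\quad K=E+u,\quad M_u=M(v-u),\quad\cT=\partial_t+v\cdot\nabla_x .
\]
We fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. We also fix a smooth radial $\chi:\R^3\to[0,1]$ with $\chi=1$ for $|v|\le1$ and $\chi=0$ for $|v|\ge2$.

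\medskip
The first two results give existence and a uniform bound.

\begin{thm}\label{thE}
Let $\gamma\ge2$. For all admissible data, \eqref{sys} has a finite energy weak solution.
\end{thm}

\begin{thm}\label{thB}
Let $\gamma\ge2$. Every finite energy weak solution satisfies
\[
\|F(t)\|_\infty\le C(1+\|F_0\|_\infty)\quad\text{for }t\ge0,\qquad\|F(t)\|_\infty\le C\quad\text{for }t\ge C,
\]
where $C$ depends only on $\gamma$ and an upper bound for $\cE(0)$.
\end{thm}

To describe the large time behavior, suppose that
\begin{equation}\label{L1}
\jv^2(F_0-M)\in L^1(\R^6),\qquad\varrho_0-1,\ \varrho_0u_0\in L^1(\R^3).
\end{equation}
The excess mass and the total momentum are $\mathsf m=\int(n_0+\varrho_0-2)dx$ and $\mathsf p=\int(j_0+\varrho_0u_0)dx$. Let $\bar U=(\bar\sigma,\bar w)$ be the solution of
\begin{equation}\label{lin}
\partial_t\bar\sigma+\dv\bar w=0,\qquad
\partial_t\bar w+\frac{\gamma+1}2\nabla\bar\sigma=\frac34\Delta\bar w+\frac14\nabla\dv\bar w
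\end{equation}
whose initial value has Fourier transform $\frac12(\mathsf m,\mathsf p)1_{\{|\xi|\le1\}}$. Put $\bar F=(1+\bar\sigma)M(v-\bar w)$. Our main result is the following.

\begin{thm}\label{thD}
Let $\gamma\ge2$. Every finite energy weak solution satisfies $\cE(t)\to0$ as $t\to\infty$. If \eqref{L1} holds, then
\begin{equation}\label{rate}
\cE(t)\le C(1+t)^{-3/2},
\end{equation}
where $C$ depends only on $\gamma$ and on bounds for $\cE(0)$, $\|F_0\|_\infty$ and the norms in \eqref{L1}. In that case, moreover,
\begin{gather}
\lim_{t\to\infty}t^{3/2}\cE(t)=\Gamma:=\frac1{(4\pi)^{3/2}}\Big[\frac{\gamma+1}8\,\mathsf m^2+\frac{1+2(2/3)^{3/2}}{12}\,|\mathsf p|^2\Big],\label{limit}\\
\big\|\sqrt F-\sqrt{\bar F}\big\|_2+\|\varrho-1-\bar\sigma\|_2+\|\sqrt\varrho\,(u-\bar w)\|_2+\|E\|_2=o(t^{-3/4}).\label{profile}
\end{gather}
\end{thm}

\begin{remark}
The energy is quadratic near equilibrium, so \eqref{rate} is the rate $(1+t)^{-3/4}$ of \cite{CLZ}. By \eqref{limit}, this rate is attained exactly when $(\mathsf m,\mathsf p)\ne0$. The eigenvalues of \eqref{lin} are $\pm i\sqrt{(\gamma+1)/2}\,|\xi|-\frac12|\xi|^2+O(|\xi|^3)$ and $-\frac34|\xi|^2$ (twice). Up to $O(|\xi|^3)$ these are the four branches found in \cite{CLZ}, which therefore govern all solutions. Uniqueness of weak solutions is not known, but all solutions with the same $(\mathsf m,\mathsf p)$ have the same profile.
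\end{remark}

\begin{remark}
We do not treat $\gamma<2$. The restriction is used above all in Lemma \ref{lemCI}, to control the field of the fluid on the set where the particles concentrate. For the electric field we obtain $o(t^{-3/4})$, and not the rate $t^{-5/4}$ known for small smooth solutions. The proof of Theorem \ref{thE} rests on the Lions-Feireisl construction. Theorems \ref{thB} and \ref{thD} do not depend on it.
\end{remark}

We now describe the main ideas. To turn dissipation into decay, one must bound $\int n|u|^2dx$ over the region of large $n$ by $\|\nabla u\|_2^2$. This calls for an $L^{3/2}$ bound on $n$ in that region. The entropy gives only $L\log L$, and the maximum principle lets $\|F\|_\infty$ grow like $e^{3t}$. The field, bounded only in $L^2$, is too rough to be a given drift in the kinetic De Giorgi theory of \cite{GIMV}.

We use instead that the self-interaction is repulsive. Serre \cite{Se1,Se2} proved a gain of integrability for positive tensors with controlled divergence, and observed that the repulsive Vlasov force is minus the divergence of such a tensor. (His proof uses Brenier maps, which also underlie the recent linear entropy estimate of Lu \cite{Lu}.) We apply his inequality to the dense or fast particles only. They are separated from the infinite Maxwellian background by a cutoff in $\log F/|v|^2$, whose errors are controlled by the energy and the dissipation. If their mass is $m$, the resulting bound is of order $m^{5/7}$. It controls the levels of $F$ above $1/m$ directly. At the lower levels it makes the field subcritical, so that a commutator estimate in the spirit of \cite{Bo,DMS} applies. Together these facts close a De Giorgi iteration. Its initial smallness comes from a compactness argument of the type used in \cite{BD,FP}.

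Once $F$ is bounded, we show that, on average over $[t,2t]$, almost all the energy is carried by the two conserved densities at frequencies $|\xi|\le t^{-1/2}\log t$. This is a form of Schonbek's Fourier splitting \cite{Sc} for a partly dissipative system. At these frequencies a truncated Chapman-Enskog corrector reduces \eqref{sys} to \eqref{lin}. The profile is a diffusion wave, as for small solutions of the compressible Navier-Stokes equations \cite{HZ}.

Section 2 collects the basic estimates. Theorem \ref{thB} is proved in Section 3 and Theorem \ref{thD} in Section 4. The Appendix contains the proof of Theorem \ref{thE}.

\section{Basic Estimates}
Fix $\gamma\ge2$ and a finite energy weak solution. In Sections 2 and 3 all constants depend only on $\gamma$ and an upper bound for $\cE(0)$. In particular, they do not depend on $\|F\|_\infty$.

\subsection{Consequences of the Energy Inequality}
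The function $\cY(t)=\sup_{s\ge t}\cE(s)+\int_t^\infty\cD\,ds$ is nonincreasing, and by \eqref{EI}
\begin{equation}\label{Y}
\cE\le\cY\le C,\qquad\cY\le C\cE\quad\text{a.e.}
\end{equation}
Since $\gamma\ge2$, we have $\|\rho\|_2^2\le C\cE$. Define $\Sigma=\{F\ge e^{-|v|^2/4}\}$ and
\[
G_1=G1_{\Sigma^c},\qquad G_2=G1_\Sigma,\qquad n_\Sigma=\int_\Sigma F\,dv,\qquad n_\flat=\int_\Sigma\min(F,1)\,dv .
\]

\begin{lem}\label{lemen}
The following inequalities hold pointwise in $(t,x)$:
\begin{gather}
\int_\Sigma\jv^2F\,dv+\int e^{|v|^2/4}G_1^2\,dv\le4H,\quad n_\flat+n_\flat^{5/3}\le CH,\quad|n-1-n_\Sigma|\le C\min(1,\sqrt H),\label{e1}\\
|j-nu|^2\le nD,\qquad n|u|^2+\int_\Sigma\frac{|\nabla_vF|^2}Fdv\le C(H+D),\label{e2}\\
\int\big|\sqrt F-\sqrt{nM_u}\big|^2dv\le\int F\log\frac F{nM_u}dv\le\frac D2 .\label{e3}
\end{gather}
Moreover $\|u\|_{H^1}^2\le C(\cE+\cD)$. If $0\le\nu\le n_\Sigma$, then $\|\nabla\Delta^{-1}\nu\|_2\le C$. The field $E^r=E-\nabla\Delta^{-1}n_\Sigma$ satisfies $\|E^r\|_{H^1}\le C$.
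\end{lem}
\begin{proof}
On $\Sigma$ we have $\log(F/M)\ge2+|v|^2/4$. Off $\Sigma$ the integrand of $H$ is at least $(\sqrt F-\sqrt M)^2\ge\frac14e^{|v|^2/4}G^2$. This proves the first inequality of \eqref{e1}. The other two follow from $n-1-n_\Sigma=\int G_1dv-\int_\Sigma M\,dv$ and the standard inequality
\begin{equation}\label{interp}
\int g\,dv\le C\|g\|_\infty^{2/5}\Big(\int|v-v_0|^2g\,dv\Big)^{3/5},\qquad g\ge0,\ v_0\in\R^3 .
\end{equation}
For \eqref{e2}, use $j-nu=\int W\,dv$, the entropy bound $|j|^2\le2nH$, and $\nabla_vF=W-(v-u)F$. The second inequality of \eqref{e3} is the Gaussian logarithmic Sobolev inequality \cite{Gr}. Next,
\[
\|u\|_2^2\le2\int\varrho|u|^2dx+|\{\varrho<1/2\}|^{2/3}\|u\|_6^2\le C(\cE+\cD).
\]
Finally, $n_\Sigma=\dv E+\rho-(n-1-n_\Sigma)$ is bounded in $H^{-1}\cap L^1\subset\dot H^{-1}$. So is $\nu$, because the Coulomb kernel is positive. Hence the gradient field $E^r$ and its divergence $(n-1-n_\Sigma)-\rho$ are bounded in $L^2$.
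\end{proof}

The kinetic equation reads $\cT F=\nabla_v\cdot(W-EF)$. Both the flux and $\nabla_vF$ lie in $L^2_{loc}$, and mollification in $x$ commutes with $\cT$. The chain rule therefore passes from the mollified functions to $F$. Applied to the difference of two mollifications, it also shows that $F\in C([0,\infty);L^2_{loc})$. Thus, for smooth $B=B(v,F)$ with partial derivatives $B_v,B_F$,
\begin{equation}\label{chain1}
\cT B+\nabla_v\cdot(EB-B_FW)=E\cdot B_v-W\cdot(B_{FF}\nabla_vF+B_{Fv}).
\end{equation}
Likewise, for $f=e^{-3t}F$ and smooth $\beta$,
\begin{equation}\label{chain2}
\cT\beta(f)+(K-v)\cdot\nabla_v\beta(f)-\Delta_v\beta(f)=-\beta''(f)|\nabla_vf|^2 .
\end{equation}
We shall integrate these identities over unbounded sets only for functions supported in $\Sigma$. The cutoffs can then be removed, because $\jv^2F$, $|\nabla_vF|^2/F$ and $|K|F$ are integrable on $\Sigma$ over bounded time intervals. For the last of these, note that on such intervals $n_\Sigma\in L^\infty_t(L^1\cap L^{5/3})$, and hence $K\in L^2_tL^{15/4}_x$.

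Since $\varrho\in L^2_{loc}$, the DiPerna-Lions lemma \cite{DL} gives, for $C^1$ functions $\beta$ with compactly supported derivative,
\begin{equation}\label{chain3}
\partial_t\beta(\varrho)+\dv(\beta(\varrho)u)=(\beta(\varrho)-\varrho\beta'(\varrho))\dv u .
\end{equation}
By truncation this extends to the functions of power growth used below, for which $\beta(\varrho),\varrho\beta'(\varrho)\in L^2_{loc}$.

\subsection{A Commutator Estimate}
\begin{lem}\label{lemcom}
Let $I$ be an interval with $|I|\le1$, let $\vartheta\in\{0,1\}$ and let $\ell,\eta\in(0,1]$. Suppose that $h$ is bounded, $\jv h\in L^\infty(I;L^2)$, $\nabla_vh\in L^2(I;L^2)$ and
\[
\cT h-\vartheta\,v\cdot\nabla_vh=\mu+\sum_r\nabla_v\cdot Z_r,
\]
where $r$ runs over a finite subset of $[6/5,2]$. Then
\begin{align*}
\int_I\big(h,h-\cS_\ell e^{\eta^2\Delta_v}h\big)dt\le{}&3\eta^2\int_I\|\nabla_vh\|_2^2dt+\frac{C\ell}\eta\Big(\sup_I\|h\|_2^2+\int_I\|h\|_\infty\|\mu\|_1dt\Big)\\
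&+\frac C{\eta^2}\sum_r\ell^{\frac52-\frac3r}\int_I\|h\|_2\|Z_r\|_{L^2_vL^r_x}dt .
\end{align*}
\end{lem}
\begin{proof}
We may assume that the right side is finite and, after mollification, that $h$ is smooth in $x$. Let $(\xi,\zeta)$ be dual to $(x,v)$, and let $\mathcal B$ be the multiplier with symbol
\[
\mathfrak b=\frac{\xi\cdot\zeta}{\ell^{-2}+|\xi|^2}\,e^{-\eta^2|\zeta|^2}.
\]
Then
\[
\frac d{dt}(h,\mathcal Bh)+(h,\mathcal B'h)=2\Big(\mu+\sum_r\nabla_v\cdot Z_r,\mathcal Bh\Big),
\]
where $\mathcal B'$ has symbol $\xi\cdot\nabla_\zeta\mathfrak b+\vartheta(3\mathfrak b-\zeta\cdot\nabla_\zeta\mathfrak b)$. We have
\[
\xi\cdot\nabla_\zeta\mathfrak b=\frac{|\xi|^2-2\eta^2(\xi\cdot\zeta)^2}{\ell^{-2}+|\xi|^2}e^{-\eta^2|\zeta|^2}\ge1-\frac{e^{-\eta^2|\zeta|^2}}{1+\ell^2|\xi|^2}-3\eta^2|\zeta|^2 .
\]
The quantities $|\mathfrak b|$ and $|\zeta\cdot\nabla_\zeta\mathfrak b|$, and the $L^1$ norm of the kernel of $\mathcal B$, are at most $C\ell/\eta$. Also $|\zeta||\mathfrak b|\le\eta^{-2}(\ell^{-2}+|\xi|^2)^{-1/2}$. By Sobolev's inequality and scaling, $(\ell^{-2}-\Delta)^{-1/2}$ maps $L^r_x$ to $L^2_x$ with norm at most $C\ell^{5/2-3/r}$. Integration over $I$ gives the result.
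\end{proof}

\subsection{The Pressure Estimate}
Let $b=b(\varrho)=(1+\varrho)^{1/3}-2^{1/3}$ and $\Upsilon=\Upsilon(\varrho)=\int_1^\varrho\sqrt{p'b'}$. Then $\Upsilon^2$ is comparable to $\rho^2+|\rho|^{\gamma+1/3}$, so $\Pi+|\rho|^{7/3}\le C\Upsilon^2$. The next lemma is a quantitative version of the argument of Lions \cite{Li}.

\begin{lem}\label{lempr}
For $I=[t,t+1]$ and $0<\ell\le1$,
\[
\int_I\|\Upsilon\|_2^2ds\le C\cY(t),\qquad\int_I\|\Upsilon-\cS_\ell\Upsilon\|_2^2ds\le C\ell^{1/2}\cY(t)+C\Big(\cY(t)\int_I\cD\,ds\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Test the momentum equation with $\phi=\nabla(\Delta-\ell^{-2})^{-1}b$, whose divergence is $b-\cS_\ell b$. This gives
\[
\int(p-1)(b-\cS_\ell b)dx=\frac d{dt}\int\varrho u\cdot\phi\,dx+\int\big[\nabla u:\nabla\phi-\varrho u\cdot(\partial_t\phi+u\cdot\nabla\phi)+(\varrho E-j+nu)\cdot\phi\big]dx .
\]
To justify the resulting estimate, truncate $b$ from above and mollify it in $x$. The bounds below are uniform in both operations, and the truncation is removed by monotone convergence.

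Since $\|b\|_2\le C\cE^{1/2}$ and $\|b\|_6\le C$, we have
\[
\ell^{-1}\|\phi\|_2+\|\nabla\phi\|_2\le C\cE^{1/2},\qquad\|\nabla\phi\|_6\le C,\qquad\|\phi\|_\infty\le C\ell^{1/2}.
\]
By \eqref{chain3}, $\partial_t\phi=-\nabla(\Delta-\ell^{-2})^{-1}[\dv(bu)+(\varrho b'-b)\dv u]$. Here $bu\in L^2\cap L^3$ and $(\varrho b'-b)\dv u\in L^2+L^{3/2}$, both with norm at most $C\cD^{1/2}$. Hence
\[
\|\partial_t\phi+u\cdot\nabla\phi\|_{L^2\cap L^3}\le C\cD^{1/2},\qquad\text{while}\qquad\|\varrho u\|_{L^2+L^{3/2}}\le C\|u\|_{H^1}.
\]
Writing $\varrho=1+\rho$ and using $n\le C+n_\Sigma$, we also get
\[
\int\varrho|\phi|^2dx\le C\ell\cE,\qquad\int\varrho|E||\phi|dx\le C\ell^{1/2}\cE,\qquad\int n|\phi|^2dx\le C\cE .
\]
Together with \eqref{e2}, these bounds give
\begin{equation}\label{pr1}
\int_I\!\int(p-1)(b-\cS_\ell b)\,dx\,ds\le C\ell^{1/2}\cY(t)+C\Big(\cY(t)\int_I\cD\,ds\Big)^{1/2}.
\end{equation}
Since $p-1=\gamma\rho+(\gamma-1)\Pi$, we have $\int|p-1|\,\cS_1|b|\,dx\le C\cE$. Also $\Upsilon^2\le(p-1)b$. So \eqref{pr1} with $\ell=1$ gives the first claim.

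Let $k_\ell\ge0$ be the kernel of $\cS_\ell$, and write $[z]=z(x)-z(y)$. By the Cauchy-Schwarz inequality, $[p][b]\ge[\Upsilon]^2$. Therefore
\[
\int(p-1)(b-\cS_\ell b)dx=\frac12\iint k_\ell(x-y)[p][b]\,dx\,dy\ge(\Upsilon,\Upsilon-\cS_\ell\Upsilon)\ge\|\Upsilon-\cS_\ell\Upsilon\|_2^2,
\]
which gives the second claim.
\end{proof}

\section{Uniform Boundedness of the Distribution Function}
We work on the time interval $[0,1]$. By translation, everything applies to any unit interval with the same constants. For $f=e^{-3t}F$ and $k\ge1$, let
\[
m_k(t)=e^{3t}\iint(f-k)_+\,dx\,dv\le C .
\]
If $\beta$ is smooth and convex and $0\le\beta(z)\le(z-k)_+$, then \eqref{chain2} gives, for $t_0\le t$,
\begin{equation}\label{mass}
e^{3t}\iint\beta(f(t))\,dx\,dv+\int_{t_0}^t\!\iint e^{3s}\beta''(f)|\nabla_vf|^2dx\,dv\,ds\le m_k(t_0).
\end{equation}
In particular, $m_k$ is nonincreasing. In the next two subsections we take
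\[
k\in[1,4],\qquad I=[t_0,1],\qquad m_k(t_0)\le m,\qquad0<m\le C,
\]
and for $\delta>0$ we put $\Omega_\delta(t,x)=|\{v:f>k+\delta\}|$.

\subsection{Compensated Integrability}
\begin{thm}[Serre \cite{Se1}]\label{serre}
Let $A\in L^1(\R_t\times\R^3_x)$ take values in the symmetric positive semidefinite $4\times4$ matrices, and let its row-wise divergence $\Dv A$ be a finite measure. Let $a_0$ bound the total variation of the time component of $\Dv A$, and let $a_1$ bound that of the space components. Then
\[
\iint(\det A)^{1/3}dx\,dt\le Ca_0^{1/3}a_1 .
\]
\end{thm}
Indeed, after cutoff and mollification, \cite[Theorem 2.3]{Se1} gives the bound $C(a_0+a_1)^{4/3}$. Rescale time by $\lambda$ and conjugate $A$ with $\operatorname{diag}(\lambda,1,1,1)$. The bound becomes $C\lambda^{-1/3}(\lambda a_0+a_1)^{4/3}$, and one takes $\lambda=a_1/a_0$.

\begin{lem}\label{lemCI}
For every $\delta>0$,
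\[
\int_I\|n_\flat\|_2^2dt\le C,\qquad\int_I\|\Omega_\delta\|_2^2dt\le C\delta^{-4/3}m^{5/7}.
\]
\end{lem}
\begin{proof}
Let $V$ be either $1$ or $\max(1,m^{-1/2})$. In both cases $m\le CV^{-2}$.

\emph{Step 1: the dense and the fast particles.} Let $0<\eps<\min(1,\delta)$. Choose a smooth convex $\beta$ with $(z-k-\eps)_+\le\beta(z)\le(z-k)_+$. With $\chi_V=\chi(v/V)$, set
\[
g=\chi_Vg_1+(1-\chi_V)g_2,\qquad g_1=e^{3t}\beta(f),\qquad g_2=F\,\theta\Big(2+\frac{8\log F}{|v|^2}\Big).
\]
The function $g_2$ vanishes off $\Sigma$ and equals $F$ where $F\ge e^{-|v|^2/8}$. Hence $g_1\le g\le g_2\le F1_\Sigma$, and
\[
0\le F1_\Sigma-g\le F_V:=1_\Sigma\min\big(F,\ 5e^31_{\{|v|\le2V\}}+e^{-|v|^2/8}\big).
\]
Let $n_g=\int g\,dv$, $j_g=\int vg\,dv$, $n_V=\int F_Vdv$ and $n_V'=\int_{|v|\ge V}F_Vdv$. By \eqref{e1} and \eqref{mass}, on $I$,
\begin{equation}\label{c1}
\|n_g\|_1+\|n_V'\|_1\le CV^{-2},\qquad\|j_g\|_1\le CV^{-1},\qquad n_V\le C\min(V^3,n_\flat).
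\end{equation}

\emph{Step 2: balance laws.} We claim that
\begin{gather}
\partial_tn_g+\dv j_g=R_0,\qquad\partial_tj_g+\dv\int v\otimes v\,g\,dv=n_gE+R_1,\label{c2}\\
\int_I\|R_i\|_1dt\le CV^{i-2}+CV^{i-1}\int_I\!\int n_V'|E|\,dx\,dt,\qquad i=0,1.\label{c3}
\end{gather}
Let $\phi=1$ if $i=0$, and $\phi=v$ if $i=1$. First test the equation for $g_1$, given by \eqref{chain2}, with $\phi\chi_V$. By \eqref{mass} and \eqref{e2}, the source terms not containing $E$ have $L^1$ norm at most
\[
CV^im+CV^{i-1}\int_I\!\iint|u|g_1\,dx\,dv\,dt\le CV^im+CV^{i-1}m^{1/2}\le CV^{i-2}.
\]
Next apply \eqref{chain1} to $B=\phi(1-\chi_V)g_2$. This function is supported in $\Sigma\cap\{|v|\ge V\}$, where $|B_{FF}|\le C|v|^{i-2}/F$ and $|B_{Fv}|\le C|v|^{i-1}$. By \eqref{e1} and \eqref{e2},
\[
\int|W|\,|B_{FF}\nabla_vF+B_{Fv}|\,dv\le CV^{i-2}\int_\Sigma\frac{|W|}{\sqrt F}\Big(\frac{|\nabla_vF|}{\sqrt F}+|v|\sqrt F\Big)dv\le CV^{i-2}(H+D).
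\]
The terms containing $E$ add up to
\[
E\cdot\int\big[g\nabla_v\phi+\phi(g_1-g_2)\nabla_v\chi_V+\phi(1-\chi_V)(g_2)_v\big]dv,
\]
where $(g_2)_v$ is the derivative at fixed $F$. It is bounded by $CF/|v|$ and is supported in $\Sigma\cap\{F\le e^{-|v|^2/8}\}$. The last two terms thus contribute at most $CV^{i-1}n_V'|E|$. This proves \eqref{c2} and \eqref{c3}.

\emph{Step 3: the electric force.} Write $E=E_g+E'+E^r$, where $E_g=\nabla\Delta^{-1}n_g$. Then $|E'|\le|x|^{-2}*n_V$. Splitting the convolution at radius $V^{-2}$ gives
\[
\big\||x|^{-2}*n_V\big\|_\infty\le CV(1+\|n_V\|_2).
\]
Hence, by \eqref{c1} and Fubini's theorem,
\begin{equation}\label{c4}
\int(n_g+n_V')|E'|\,dx+\int n_V'|E_g|\,dx\le CV^{-1}(1+\|n_V\|_2).
\end{equation}

Let $X(t)=\|\nabla E^r\|_{7/3}\le C(1+\|\rho\|_{7/3})$. By Lemma \ref{lempr}, $\int_IX\,dt\le C$. Put $\varphi=(|E^r|-XV^{8/7})_+$. Since $\|E^r\|_{21/2}\le CX$, the set $\{\varphi>0\}$ has measure at most $CV^{-12}$. H\"older's inequality then gives $\|\nabla\varphi\|_2\le CXV^{-6/7}$. For $\nu=n_g$ and $\nu=n_V'$, Lemma \ref{lemen} yields
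\begin{equation}\label{c5}
\int\nu|E^r|\,dx\le XV^{8/7}\|\nu\|_1+\|\nabla\Delta^{-1}\nu\|_2\|\nabla\varphi\|_2\le CXV^{-6/7}.
\end{equation}

The remaining force $n_gE_g$ need not be estimated. Following \cite{Se2}, we have $n_gE_g=-\dv S$, where
\[
S(x)=\frac1{8\pi}\int_{\R^3}\int_0^1\frac{z\otimes z}{|z|^3}\,n_g(x+(1-s)z)\,n_g(x-sz)\,ds\,dz
\]
is positive semidefinite. Indeed, for a test field $\psi$,
\[
\int n_gE_g\cdot\psi\,dx=\frac1{8\pi}\iint\frac{(x-y)\cdot(\psi(x)-\psi(y))}{|x-y|^3}n_g(x)n_g(y)\,dx\,dy=\int S:\nabla\psi\,dx .
\]
Also $\int\operatorname{tr}S\,dx=\frac12\|E_g\|_2^2\le C$.

\emph{Step 4: conclusion.} Consider
\[
A=1_I(t)\Big[\int(1,v)\otimes(1,v)\,g\,dv+\begin{pmatrix}0&0\\0&S\end{pmatrix}\Big],\qquad\Lambda=1+\int_I\|n_V\|_2dt .
\]
By \eqref{c1}--\eqref{c5}, Theorem \ref{serre} applies with $a_0=C\Lambda V^{-13/7}$ and $a_1=C\Lambda V^{-6/7}$. The jumps at the endpoints of $I$ are covered by \eqref{c1}. Thus
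\begin{equation}\label{c6}
\iint(\det A)^{1/3}dx\,dt\le C\Lambda^{4/3}V^{-31/21}\le C\Lambda^{4/3}V^{-10/7}.
\end{equation}

At a given $(t,x)$, let $0\le g'\le\min(g,\lambda)$ have mass $n'=\int g'dv$ and velocity covariance matrix $\mathcal C$. Then $\det A\ge(n')^4\det\mathcal C$. By Chebyshev's inequality, half of the mass lies in an ellipsoid of volume $C(\det\mathcal C)^{1/2}$, so $n'\le C\lambda(\det\mathcal C)^{1/2}$. Therefore
\begin{equation}\label{c7}
(n')^2\le C\lambda^{2/3}(\det A)^{1/3}.
\end{equation}

First take $V=1$. Then $\|n_V\|_2\le C$ by \eqref{c1}, so $\Lambda\le C$. With $g'=\min(g,1)$ we have $n_\flat\le n'+n_V$, and \eqref{c6}--\eqref{c7} give the first claim. By \eqref{c1}, it follows that $\Lambda\le C$ for $V=\max(1,m^{-1/2})$ as well. For this $V$, take $g'=(\delta-\eps)1_{\{f>k+\delta\}}$ and let $\eps\to0$. This gives the second claim.
\end{proof}

\subsection{The De Giorgi Iteration}
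For $\delta>0$, let $h_\delta=\theta((f-k-\delta)/\delta)$ and $a=m/\delta$. By \eqref{chain2},
\[
\cT h_\delta-v\cdot\nabla_vh_\delta=\mu+\nabla_v\cdot(\nabla_vh_\delta-Kh_\delta),\qquad\mu=-\delta^{-2}\theta''\,|\nabla_vf|^2 .
\]
Use \eqref{mass} with a function $\beta$ such that $\beta''\ge1/(2\delta)$ on $[k+\delta,k+2\delta]$. This gives
\begin{equation}\label{d1}
\sup_I\big(\|h_\delta\|_1+\|h_\delta\|_2^2\big)+\int_I\big(\|\nabla_vh_\delta\|_2^2+\|\mu\|_1\big)dt\le Ca .
\end{equation}
For fixed $(t,x)$, we have $\|h_\delta\|_{L^2_v}^2\le\Omega_\delta$. Sobolev's inequality in $v$ also gives $\|h_\delta\|^2_{L^2_v}\le C\Omega_\delta^{2/3}\|\nabla_vh_\delta\|_{L^2_v}^2$. Hence $\|h_\delta\|^2_{L^2_v}\le C\Omega_\delta^{4/5}\|\nabla_vh_\delta\|_{L^2_v}^{6/5}$. By H\"older's inequality and Lemma \ref{lemCI},
\begin{equation}\label{d2}
\delta\int_I\|h_\delta\|_2^2dt\le C\delta\,a^{3/5}\big(\delta^{-4/3}m^{5/7}\big)^{2/5}=C(\delta m)^{-2/15}m^{1+2/105}.
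\end{equation}
For any $\delta_0>0$ and $\delta_i=2^i\delta_0$, a dyadic decomposition of the values of $f$ gives
\begin{equation}\label{d3}
m_{k+2\delta_0}(t)\le2e^3\sum_{i\ge0}\delta_i\|h_{\delta_i}(t)\|_2^2 .
\end{equation}

\begin{lem}\label{lemDG}
There is $\eps_0>0$ such that $m_3(1/2)\le\eps_0$ implies $\|F(1)\|_\infty\le4e^3$.
\end{lem}
\begin{proof}
Let $m\le1$. Estimate \eqref{d2} is superlinear in $m$ when $\delta\ge1/m$. We now treat $\sqrt m\le\delta\le1/m$.

Put $n^\sharp=e^{3t}\int(f-k)_+dv$ and $E^\sharp=\nabla\Delta^{-1}n^\sharp$. Then $0\le n_\Sigma-n^\sharp\le Cn_\flat$, which is bounded in $L^{5/3}$. Hence
\[
K-E^\sharp=u+E^r+\nabla\Delta^{-1}(n_\Sigma-n^\sharp)
\]
is bounded in $L^2(I;L^{15/4})$, and so
\[
\int_I\|(K-E^\sharp)h_\delta\|_{L^2_vL^{30/23}_x}dt\le Ca^{1/2}.
\]
The norm of $E^\sharp$ is at most $Cm$ in weak $L^{3/2}$, and at most $C$ in $L^2$. Interpolation gives $\|E^\sharp\|_{12/7}\le Cm^{1/2}$. By the inequalities of Minkowski and H\"older and by Lemma \ref{lemCI},
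\[
\int_I\|E^\sharp h_\delta\|_{L^2_vL^{6/5}_x}dt\le\int_I\|E^\sharp\|_{12/7}\|\Omega_\delta\|_2^{1/2}dt\le Ca^{1/2}\delta^{1/6}m^{5/28}\le Ca^{1/2}m^{1/84}.
\]
The kernel of $\cS_\ell e^{\eta^2\Delta_v}$ has $L^2$ norm $C(\ell\eta)^{-3/2}$. Lemma \ref{lemcom} with $\vartheta=1$ and \eqref{d1} therefore give
\[
\int_I\|h_\delta\|_2^2dt\le Ca\Big[a^{1/2}(\ell\eta)^{-3/2}+\eta^2+\eta^{-2}\big(\ell^{1/5}+m^{1/84}\big)\Big].
\]
Here $a\le\sqrt m$. Choosing $\ell=m^{1/10}$ and $\eta=m^{1/400}$, we obtain
\[
\delta\int_I\|h_\delta\|_2^2dt\le Cm^{1+1/200},\qquad\sqrt m\le\delta\le1/m .
\]

Insert this bound and \eqref{d2} into \eqref{d3}, with $\delta_0=\sqrt m$. For small $m$,
\[
\int_Im_{k+2\sqrt m}(t)\,dt\le Cm^{1+1/200}\log(1/m)\le m^{1+1/300}.
\]
The integrand is nonincreasing. Hence the property $m_k(t_0)\le m$ is preserved by the substitution
\[
(k,t_0,m)\mapsto\big(k+2\sqrt m,\ t_0+m^{1/600},\ m^{1+1/600}\big).
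\]
Start from $(3,1/2,\eps_0)$. If $\eps_0$ is small, all iterates satisfy $k\le4$ and $t_0<1$, and $m$ tends to zero. Thus $m_4(1)=0$.
\end{proof}

\subsection{Local Relaxation}
We next show that the solution is locally close to equilibrium when the dissipation is small. Put $h^\circ=\theta(F-1)$ and $n^\circ=\int h^\circ dv\le n_\flat$. By \eqref{chain1} and \eqref{e2},
\begin{equation}\label{hcirc}
\cT h^\circ=\mu^\circ+\nabla_v\cdot\big(\theta'(F-1)W-Eh^\circ\big),\qquad\int_0^1\|\mu^\circ\|_1dt\le C\Big(\int_0^1\cD\,dt\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lemLS}
For $\omega\in L^2\cap L^{5/2}(\R^3)$ and $\eps>0$ there is $\delta>0$, depending only on $\omega,\eps,\gamma$ and the energy bound, such that $\int_0^1\cD\,dt\le\delta$ implies
\[
\|\omega*z\|_{L^\infty((0,1)\times\R^3)}\le\eps\qquad\text{for }z=\rho,\ E,\ \Upsilon,\ n^\circ .
\]
\end{lem}
\begin{proof}
Each $z$ is bounded in $L^\infty_t(L^2+L^{5/3})$, so we may take $\omega\in C_c^\infty$. By translation invariance it is enough to consider a sequence of solutions with $\int_0^1\cD_i\,dt\to0$, and to prove that $z_i(t)\to0$ in distributions, uniformly in $t$. We pass to subsequences freely. We have $u_i\to0$ in $L^2_tH^1_{loc}$ and $E_i\rightharpoonup E$ in $L^2_{t,x}$. By \eqref{e3}, $F_i/M-n_i\to0$ locally in measure.

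\emph{Step 1: the particles.} Let $\beta$ be smooth with $\beta'\in C_c^\infty(0,\infty)$, and let $\phi\in C_c^\infty(\R^3_v)$. Integrate \eqref{chain1} in $v$ for $B=\phi(v)\beta(F/M)$. The last term tends to zero in $L^1_{loc}$. In the other terms, $F_i/M$ may be replaced by $n_i$, with errors in the velocity integrals that tend to zero in $L^2_{loc}$. Choose $\phi$ so that $\int(1,v)\phi\,dv$ is each of the four basis vectors in turn. We obtain
\[
\nabla_{t,x}\beta(n_i)-\big(0,\ n_i\beta'(n_i)E_i\big)\to0\quad\text{in }W^{-1,5/4}_{loc}.
\]
Thus $\nabla_{t,x}\beta(n_i)$ is precompact in $W^{-1,5/4}_{loc}$, and $\beta(n_i)$ is precompact in $L^{5/4}_{loc}$. By the entropy bound, $n_i\to n$ in $L^1_{loc}$.

The limit does not depend on $t$. It satisfies $\int(n\log n-n+1)dx<\infty$ and $\nabla\beta(n)=n\beta'(n)E$. Let $\beta$ run through truncations of the logarithm. Poincar\'e's inequality on large balls shows that $n=e^\Phi$ with $\Phi\in H^1_{loc}$ and $\nabla\Phi=E$. The sets $\{|\Phi|>\lambda\}$, $\lambda>0$, have finite measure, so $\Phi\in L^6$.

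\emph{Step 2: the fluid.} By \eqref{chain3} and Lemma \ref{lempr}, $\partial_t\Upsilon_i\to0$ in $L^1_tW^{-1,1}_{loc}$ and
\[
\limsup_{i\to\infty}\int_0^1\|\Upsilon_i-\cS_\ell\Upsilon_i\|_2^2dt\le C\ell^{1/2}.
\]
Hence $\Upsilon_i$ converges in $L^1_{loc}$ to a function of $x$ alone. Since $\varrho_i$ is bounded in $L^{\gamma+1/3}_{loc}$, we get $\varrho_i\to\varrho(x)$ in $L^\gamma_{loc}$. The friction force tends to zero by \eqref{e2}. In the limit,
\begin{equation}\label{steady}
\nabla p(\varrho)=-\varrho\nabla\Phi,\qquad\Delta\Phi=e^\Phi-\varrho,\qquad\varrho-1\in L^2 .
\end{equation}

\emph{Step 3: the steady state is trivial.} Kato's inequality gives $-\Delta\Phi_+\le(\varrho-1)_+\in L^2$, so $\Phi$ is bounded above. Then $e^\Phi-1\in L^2$, and $\nabla\Phi\in H^1\subset L^6$. By \eqref{steady},
\[
\frac\gamma{\gamma-1}\nabla\varrho^{\gamma-1}=-1_{\{\varrho>0\}}\nabla\Phi .
\]
So $\Phi$ and $\varrho$ are uniformly H\"older continuous, and they tend to $0$ and $1$ at infinity. Moreover $\frac\gamma{\gamma-1}\varrho^{\gamma-1}+\Phi$ is constant on each component of $\{\varrho>0\}$.

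Suppose that $\Phi$ has a positive maximum at $x_0$. Then $\varrho(x_0)\ge e^{\Phi(x_0)}>1$, and $\varrho\ge\varrho(x_0)$ on the component of $x_0$. That component is then closed, hence equal to $\R^3$, which contradicts $\varrho\to1$. So $\Phi\le0$. It follows that $\varrho\ge1$ on the unbounded component, which is therefore $\R^3$. Now $\Delta\Phi\le0$, and the minimum principle gives $\Phi=0$. Thus $n=\varrho=1$.

\emph{Step 4: uniformity in time.} We have shown that $n_i-1$, $\rho_i$ and $\Upsilon_i$ tend to zero in $L^1_tL^1_{loc}$. So does $n_i^\circ$, by \eqref{e1} and because $F_i\to M<1$ locally in measure. Test any of these four functions with a fixed function of $x$. By the continuity equations, \eqref{chain3} and \eqref{hcirc}, the time derivative of the result is the sum of a bounded function and one that tends to zero in $L^1(0,1)$. The convergence in distributions is therefore uniform in $t$. The same follows for $E_i$, which is a gradient, is bounded in $L^2$, and has divergence $n_i-\varrho_i$.
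\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thB}}]
Apply Lemma \ref{lemcom} with $\vartheta=0$ to \eqref{hcirc}. Since $\|Eh^\circ\|_{L^2_vL_x^{5/4}}\le\|E\|_2\|n_\flat\|_{5/3}^{1/2}\le C$, we get
\[
\int_0^1\|h^\circ\|_2^2dt\le C\eta^{-3}\|\cS_\ell n^\circ\|_{L^\infty_{t,x}}+C\big(\eta^2+\eta^{-2}\ell^{1/10}\big).
\]
The kernel of $\cS_\ell$ belongs to $L^2\cap L^{5/2}$. By Lemma \ref{lemLS}, the left side is as small as we wish when $\int_0^1\cD\,dt$ is small enough.

Now use \eqref{d2} and \eqref{d3} with $k=1$, $t_0=0$, $m=C$ and $\delta_0=1$. Since $h_{\delta_i}\le h^\circ$,
\[
\frac12m_3(1/2)\le\int_0^1m_3\,dt\le C\sum_{i\ge0}\min\Big(2^i\int_0^1\|h^\circ\|_2^2dt,\ 2^{-2i/15}\Big).
\]
By Lemma \ref{lemDG}, there is thus $\delta>0$ such that $\int_l^{l+1}\cD\,dt\le\delta$ implies $\|F(l+1)\|_\infty\le4e^3$. This hypothesis fails for at most $C/\delta$ integers $l$. On every unit interval, the monotonicity of $m_k$ shows that $\max(1,\|F\|_\infty)$ grows by at most a factor $e^3$. Both assertions follow.
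\end{proof}

\section{Optimal Time-Decay Rates and Asymptotic Profile}
From now on the constants may also depend on a bound for $\|F_0\|_\infty$, so that $F\le C$. Set
\[
U=(\sigma,w)=\Big(\frac{n+\varrho}2-1,\ \frac{j+\varrho u}2\Big),\qquad\|U\|_*^2=\frac{\gamma+1}2\|\sigma\|_2^2+\|w\|_2^2,
\]
and let $Q=\int(v\otimes v-\mathrm I)F\,dv$. The moment equations are $\partial_t\sigma+\dv w=0$ and
\begin{gather}
\partial_tj+\nabla n-E=-\dv Q-(j-nu)+(n-1)E,\label{m1}\\
2\partial_tw+\nabla(n+\gamma\rho)=\Delta u-\dv Q-\dv N .\label{m2}
\end{gather}
Here $N=\varrho u\otimes u-E\otimes E+\big((\gamma-1)\Pi+\frac12|E|^2\big)\mathrm I$, so $\|N\|_1\le C\cE$.

Let $j_\Sigma=\int_\Sigma\jv F\,dv$. Since $F$ is bounded, $n_\Sigma^{5/3}+j_\Sigma+j_\Sigma^{5/4}\le CH$. With Lemma \ref{lemen} and the embeddings $L^{5/3}\subset H^{-3/10}$ and $H^{7/10}\subset L^{15/4}$, this gives
\begin{equation}\label{b1}
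\|\jv G\|_2+\|n-1\|_{L^2+L^{5/3}}+\|j\|_{L^2+L^{5/4}}+\|E\|_{H^{7/10}}+\|E\|_{15/4}\le C\cE^{1/2}.
\end{equation}
In particular, $\|(n-1)E\|_1\le C\cE$. Note also that $Q=\int v\otimes W\,dv+j\otimes u$ and $\int\jv|W|\,dv\le C(\sqrt D+\sqrt{HD})$. The projection $P_R$ maps $L^r$ to $L^2$ for $1\le r\le2$, and $\|u\|_6\le C\cD^{1/2}$. Hence
\begin{equation}\label{b2}
\|P_R(n-1,j,\varrho u,Q)\|_2\le C_R\cE^{1/2},\qquad\|P_R(j-nu,\ j-u,\ \varrho u-u,\ Q)\|_2\le C_R\cD^{1/2}.
\end{equation}

\subsection{Concentration of the Energy at Low Frequency}
For large $t$ put $\kappa=t^{-1/2}\log t$.

\begin{thm}\label{thL}
As $t\to\infty$,
\[
\frac1t\int_t^{2t}\big|\cE(s)-\|P_\kappa U(s)\|_*^2\big|\,ds\le o(1)\cY(t),
\]
uniformly over all solutions with given bounds on $\cE(0)$ and $\|F_0\|_\infty$.
\end{thm}
\begin{proof}
Call a quantity $X(s)$ \emph{negligible} if $\frac1t\int_t^{2t}|X|\,ds\le o(1)\cY(t)$ in this uniform sense. Write $z\approx z'$ if $\|z-z'\|_2^2$ is negligible. Since $\int_t^\infty\cD\,ds\le\cY(t)$, the quantities $\kappa^{-2}\cD$ and $\kappa^{-1}\sqrt{\cD\cE}$ are negligible.

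\emph{Step 1: high frequencies.} We have $\int|v-u|^2F\,dv=3n+\int(v-u)\cdot W\,dv$, so this integral is at most $6n+D$. By \eqref{interp}, there is a constant $n_1>1$ such that $n^{5/3}\le CD$ where $n>n_1$. Put $\tilde n=\min(n,n_1)$. Then \eqref{e3} gives $\|F-\tilde nM_u\|_{L^2_v}^2\le CD$. Moreover,
\[
\|\tilde nM_u-(\tilde n+u\cdot v)M\|_{L^2_v}\le C|u|\big(|\tilde n-1|+\min(1,|u|)\big),
\]
and the last factor is bounded in $L^2\cap L^\infty\subset L^3$. Hence
\begin{equation}\label{h1}
\|G-(\tilde n-1+u\cdot v)M\|_2^2+\int_{\{n>n_1\}}n^{5/3}dx\le C\cD .
\end{equation}

The function $G$ solves $\cT G=\nabla_v\cdot(W-EM-EG)$, and $\nabla_vG=W-vG+uF$. By \eqref{e2} and \eqref{b1},
\[
\|\nabla_vG\|_2^2+\|W-EM\|_2^2+\|EG\|_{L^2_vL^{30/23}_x}^2\le C(\cE+\cD).
\]
Lemma \ref{lemcom} with $\eta^2=\ell^{1/10}$ gives $\int_s^{s+1}\|G-\cS_\ell G\|_2^2d\tau\le C\ell^{1/10}\cY(s)$. We transfer this to $\tilde n-1$ by \eqref{h1}, taking the product with $M$ in $L^2_v$. Together with Lemma \ref{lempr} and \eqref{b1}, and with $\ell=1/R$, we obtain
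\begin{equation}\label{h2}
\frac1t\int_t^{2t}\|z-P_Rz\|_2^2ds\le\big(CR^{-1/10}+o(1)\big)\cY(t),\qquad z=\tilde n-1,\ \Upsilon,\ E,\quad R\ge1 .
\end{equation}

\emph{Step 2: the energy is asymptotically quadratic.} Fix $R\ge1$ and $\delta>0$. By Lemma \ref{lemLS} and $n-1=\rho+\dv E$,
\begin{equation}\label{h3}
\big\|P_R\big(n-1,\ \Upsilon,\ E,\ \nabla^2\Delta^{-1}\rho\big)\big\|_\infty\le\delta/4
\end{equation}
for almost every time outside a bounded number of unit intervals. By \eqref{h1}, $\|P_R(n-\tilde n)\|_\infty\le C_R\cD\le\delta/4$ outside a set of times of bounded measure. Within $[t,2t]$, the exceptional intervals contribute at most $C_{R,\delta}\cY(t)$ to $\int\|\Upsilon\|_2^2ds$, by Lemma \ref{lempr}. Both exceptional sets contribute at most $C_{R,\delta}\cY(t)$ to $\int\cE\,ds$.

Let $z=\tilde n-1$ or $z=\Upsilon$. Whenever $\|P_Rz\|_\infty\le\delta/2$, we have $\int_{\{|z|>\delta\}}z^2dx\le4\|z-P_Rz\|_2^2$. Since $R$ is arbitrary, \eqref{h2} shows that $\int_{\{|z|>\delta\}}z^2dx$ is negligible for each $\delta$. Taylor expansion on $\{|z|\le\delta\}$ and \eqref{h1} now show that
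\[
\int\Pi\,dx-\frac\gamma2\|\rho\|_2^2\qquad\text{and}\qquad\int(n\log n-n+1)dx-\frac12\|\tilde n-1\|_2^2
\]
are negligible. In the same way $\Upsilon\approx\Upsilon'(1)\rho$, so \eqref{h2} also holds for $z=\rho$.

We have the identity
\[
H=(n\log n-n+1)+\frac12n|u|^2+u\cdot(j-nu)+\int F\log\frac F{nM_u}dv .
\]
By \eqref{e2} and \eqref{e3}, the last two terms have negligible integrals. The quantity $\int(|\rho|+|n-1|)|u|^2dx\le C\|u\|_{H^1}\|\nabla u\|_2$ is negligible as well. Therefore
\begin{equation}\label{h4}
\cE-\Big(\frac12\|\tilde n-1\|_2^2+\frac\gamma2\|\rho\|_2^2+\|u\|_2^2+\frac12\|E\|_2^2\Big)\quad\text{is negligible.}
\end{equation}

\emph{Step 3: intermediate frequencies and the field.} Fix $R\ge1$, and put $P=P_R-P_\kappa$ and $\phi=\nabla\Delta^{-1}P\rho$. Test \eqref{m2} with $\phi$ and \eqref{m1} with $P_RE$, and add the results. Using $\dv E=n-1-\rho$, we get
\begin{align*}
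\|P_RE\|_2^2&+\|P(n-1)\|_2^2+\gamma\|P\rho\|_2^2+(n-1,P_\kappa\dv E)\\
={}&\frac d{ds}\big[(2w,\phi)+(j,P_RE)\big]-(2w,\partial_s\phi)-(j,\partial_sP_RE)+(\nabla u-Q,\nabla\phi)\\
&-(Q,\nabla P_RE)+(j-nu,P_RE)-(N,\nabla\phi)-((n-1)E,P_RE).
\end{align*}
The last term on the left is $O(\kappa\cE)$. The bracket is at most $C_R\kappa^{-1}\cY(t)$ in size, and $(\kappa t)^{-1}\to0$. The continuity equations give
\[
\partial_s\phi=-\nabla\Delta^{-1}\dv P(\varrho u),\qquad\partial_sP_RE=-\nabla\Delta^{-1}\dv P_R(j-\varrho u).
\]
By \eqref{b2} and $\|Pu\|_2\le\kappa^{-1}\cD^{1/2}$, the five terms after the bracket are bounded by $C_R\kappa^{-1}\sqrt{\cD\cE}$. The last two are bounded by $C\cE(\|\nabla\phi\|_\infty+\|P_RE\|_\infty)\le C_R\cE$. They are negligible by \eqref{h3}, because $\|\nabla^2\Delta^{-1}P_\kappa\rho\|_\infty\le C\kappa^{3/2}$. Integrating over $[t,2t]$, we conclude that $P_RE\approx0$, $P(n-1)\approx0$ and $P\rho\approx0$.

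Let $R\to\infty$ and use \eqref{h1} and \eqref{h2}. This gives $E\approx0$, $\rho\approx P_\kappa\rho$ and $\tilde n-1\approx P_\kappa(n-1)$. Since $\|P_\kappa(n-\varrho)\|_2\le\kappa\|E\|_2$, it follows that $\rho\approx\tilde n-1\approx P_\kappa\sigma$. Finally, $\|u-P_\kappa u\|_2^2\le\kappa^{-2}\cD$, so $u\approx P_\kappa w$ by \eqref{b2}. The theorem follows from \eqref{h4}.
\end{proof}

\subsection{Low Frequency Asymptotics}
Let $e^{s\cA}$ be the solution operator of \eqref{lin}, with symbol $e^{s\cA(\xi)}$. For every $\xi$ it is a contraction in the norm $|(\sigma,w)|_*^2=\frac{\gamma+1}2|\sigma|^2+|w|^2$. Let $w_\parallel$ and $w_\perp$ be the components of $w$ parallel and orthogonal to $\xi$. Diagonalizing the acoustic block gives, for $|\xi|\le1$,
\begin{equation}\label{sg}
|e^{s\cA(\xi)}(\sigma,w)|_*^2=(1+O(|\xi|))\,e^{-|\xi|^2s}\Big(\frac{\gamma+1}2|\sigma|^2+|w_\parallel|^2\Big)+e^{-\frac32|\xi|^2s}|w_\perp|^2 .
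\end{equation}

Define $\cN=\cE+\cD+\iint|K|\jv|G|\,dx\,dv$. The double integral is at most $C\|K\|_2\cE^{1/2}+\|K\|_6\|j_\Sigma\|_{6/5}$. Here $\|j_\Sigma\|_{6/5}\le C\cE^{1/2}$, and $\|E\|_6\le C(1+\|n_\flat\|_2)$ because $n_\Sigma\le Cn_\flat$. Lemma \ref{lemCI} therefore gives
\begin{equation}\label{Nb}
\int_s^{s+1}\cN\,d\tau\le C\cY(s)^{1/2}.
\end{equation}

\begin{lem}\label{lemlow}
For $0<\kappa\le1$ and $s\ge0$,
\[
\big\|P_\kappa\big(U(s)-e^{s\cA}U(0)\big)\big\|_2\le C\kappa^\lambda+C\kappa\cE(s)^{1/2}+C\int_0^s\big(\kappa^3\cE^{1/2}+\kappa^2\cD^{1/2}+\kappa^{5/2}\cN\big)d\tau .
\]
Here $\lambda=1$ in general. Under \eqref{L1} one may take $\lambda=5/2$, with $C$ depending also on the norms in \eqref{L1}.
\end{lem}
\begin{proof}
We work on $|\xi|\le1$. The letters $\mathsf a,\mathsf b,\mathsf c$ denote any functions of $(s,\xi)$ with
\[
\|\mathsf a\|_{L^2_\xi}\le C\cE^{1/2},\qquad\|\mathsf b\|_{L^2_\xi}\le C\cD^{1/2},\qquad\|\mathsf c\|_{L^\infty_\xi}\le C\cN,
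\]
and $\mathsf r$ denotes any function of the form $|\xi|^3\mathsf a+|\xi|^2\mathsf b+|\xi|\mathsf c$. By \eqref{e1}, the moments of $\hat G_2$ with weights $O(\jv^2)$ are of both types $\mathsf a$ and $\mathsf c$. The moments of $\hat G_1$ with polynomially bounded weights are of type $\mathsf a$. They are of type $|\xi|^3\mathsf a$ if the weight vanishes for $|v|\le1/|\xi|$.

Let $\pi(v)$ be a polynomial orthogonal to $1$ and $v$ in $L^2(M\,dv)$. We claim that
\begin{equation}\label{herm}
\Big|\int\pi G_1dv\Big|\le C\big(\sqrt D+H+|u|^2\big),\qquad\text{and hence}\qquad\int\pi\hat G_1dv=\mathsf b+\mathsf c .
\end{equation}
The left side is bounded, so we may assume that $H\le1$ and $|u|\le1$. Then $n\le C$. Write
\[
\int\pi G_1dv=\int_{\Sigma^c}\pi(F-nM_u)dv+n\int\pi M_udv+\int_\Sigma\pi(M-nM_u)dv .
\]
The first term is $O(\sqrt D)$ by \eqref{e3}, and the second is $O(|u|^2)$. The third is at most $C\int_\Sigma e^{-|v|^2/4}dv\le CH$. This proves \eqref{herm}.

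We now identify the stress $Q$. Let
\[
\psi_0=\frac i2\big((\xi\cdot v)v-\xi\big),\qquad\psi=\chi(|\xi|v)\psi_0,\qquad q=\int\psi\hat G\,dv,
\]
and let $\mathcal L=\Delta_v-v\cdot\nabla_v-i\xi\cdot v$. Since $\psi$ is even in $v$, we have $\int M\nabla_v\psi\,dv=0$. The kinetic equation thus gives
\[
\partial_sq=\int(\mathcal L\psi)\hat G\,dv+\int\widehat{KG}\cdot\nabla_v\psi\,dv .
\]
Thanks to the cutoff, $|\mathcal L\psi|\le C|\xi|\jv^2$ and $|\nabla_v\psi|\le C|\xi|\jv$, so no third moment of $G_2$ occurs. A direct computation gives
\[
\mathcal L\psi_0=-2\psi_0+\frac12\big(|\xi|^2v+(\xi\cdot v)\xi\big)+\frac12\big[(\xi\cdot v)^2v-2(\xi\cdot v)\xi-|\xi|^2v\big].
\]
Both $\psi_0$ and the bracket are orthogonal to $1$ and $v$, and $2\int\psi_0\hat G\,dv=i\hat Q\xi$. Split $G=G_1+G_2$, replace $\psi$ by $\psi_0$ in the moments of $G_1$, and use \eqref{herm}. We find
\begin{equation}\label{stress}
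i\hat Q\xi=\frac12\big(|\xi|^2\hat j+(\xi\cdot\hat j)\xi\big)-\partial_sq+\mathsf r,\qquad q=|\xi|\mathsf a,\qquad|\xi|q=\mathsf r .
\end{equation}

Next, $\nabla(n+\gamma\rho)=(\gamma+1)\nabla\sigma+\frac{1-\gamma}2\Delta E$. By \eqref{m1} and \eqref{b2},
\[
|\xi|^2\hat E=\partial_s(|\xi|^2\hat j)+\mathsf r,\qquad\hat u=\hat w+\mathsf b,\qquad\hat j=\hat w+\mathsf b .
\]
Insert these identities and \eqref{stress} into \eqref{m2}. With $\tilde q=\frac12q+\frac{1-\gamma}4|\xi|^2\hat j$, we obtain
\[
\partial_s(\hat w-\tilde q)+i\frac{\gamma+1}2\xi\hat\sigma+\frac34|\xi|^2\hat w+\frac14(\xi\cdot\hat w)\xi=\mathsf r .
\]
Since $|\cA(\xi)|\le C|\xi|$ and $|\xi|\tilde q=\mathsf r$, the vector $Z=(\hat\sigma,\hat w-\tilde q)$ solves $\partial_sZ=\cA(\xi)Z+\mathsf r$. Apply Duhamel's formula and take the norm in $L^2(|\xi|\le\kappa)$. The norm of $\tilde q(s)$ is at most $C\kappa\cE(s)^{1/2}$. Under \eqref{L1} we also have $|\tilde q(0,\xi)|\le C|\xi|$. The lemma follows.
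\end{proof}

\subsection{Decay Rates and Profile}
\begin{proof}[\textbf{Proof of Theorem \ref{thD}}]
Put $y=\cY^{1/2}$. By \eqref{Y}, $\cY(2t)\le\frac Ct\int_t^{2t}\cE\,ds$. Theorem \ref{thL} therefore gives, for $t\ge C$,
\begin{equation}\label{f1}
y(2t)\le\frac14y(t)+C\sup_{t\le s\le2t}\|P_\kappa U(s)\|_2,\qquad\kappa=t^{-1/2}\log t .
\end{equation}

Suppose that $y(t)\le C(1+t)^{-\alpha}$ for some $\alpha\in[0,3/4]$. By \eqref{Nb}, and by the Cauchy-Schwarz inequality on dyadic intervals,
\[
\int_0^{2t}(\cE^{1/2}+\cN)d\tau\le Ct^{1-\alpha},\qquad\int_0^{2t}\cD^{1/2}d\tau\le C(1+t^{1/2-\alpha})\log t .
\]
Lemma \ref{lemlow} then yields
\begin{equation}\label{f2}
\big\|P_\kappa\big(U(s)-e^{s\cA}U(0)\big)\big\|_2\le C\kappa^\lambda+Ct^{-\alpha-1/5},\qquad t\le s\le2t .
\end{equation}

The assumption holds with $\alpha=0$, and $\|P_\kappa U(0)\|_2\to0$ by \eqref{b2}. So \eqref{f1} and \eqref{f2} give $y(t)\to0$.

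Assume \eqref{L1} from now on. Then $\|P_\kappa e^{s\cA}U(0)\|_2\le Ct^{-3/4}$ by \eqref{sg}. Hence
\[
y(2t)\le\frac14y(t)+Ct^{-\alpha'},\qquad\alpha'=\min\Big(\frac34,\ \alpha+\frac15\Big).
\]
Since $2^{\alpha'}<4$, this implies $y(t)\le C(1+t)^{-\alpha'}$. Four repetitions prove \eqref{rate}.

The function $\hat U(0,\xi)$ is continuous and equals $\frac12(\mathsf m,\mathsf p)$ at $\xi=0$. So \eqref{sg} and \eqref{f2} with $\alpha=3/4$ give
\begin{equation}\label{f3}
\sup_{t\le s\le2t}\|P_\kappa U(s)-\bar U(s)\|_2=o(t^{-3/4}).
\end{equation}
We have $(2\pi)^{-3}\int e^{-|\xi|^2s}d\xi=(4\pi s)^{-3/2}$, and the mean of $|\mathsf p_\parallel|^2$ over the sphere is $|\mathsf p|^2/3$. Hence \eqref{sg} also gives $\|\bar U(s)\|_*^2=(\Gamma+o(1))s^{-3/2}$. By Theorem \ref{thL},
\[
\frac1t\int_{t/2}^t\big|\cE(s)-\Gamma s^{-3/2}\big|\,ds=o(t^{-3/2}).
\]
For small $\delta>0$ and large $t$, we can thus apply \eqref{EI} from a time $s\in[(1-\delta)t,t]$ with $\cE(s)\le(\Gamma+\delta)s^{-3/2}$. It follows that
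\begin{equation}\label{f4}
\limsup_{t\to\infty}t^{3/2}\cE(t)\le\Gamma .
\end{equation}

Finally, put $\bar\varrho=1+\bar\sigma$ and consider, for large $t$, the energy relative to the profile:
\begin{align*}
\bar\cE={}&\iint\Big(F\log\frac F{\bar F}-F+\bar F\Big)dx\,dv\\
&+\int\Big(\frac12\varrho|u-\bar w|^2+\Pi(\varrho)-\Pi(\bar\varrho)-\Pi'(\bar\varrho)(\varrho-\bar\varrho)+\frac12|E|^2\Big)dx .
\end{align*}
It dominates, up to a constant, the square of the left side of \eqref{profile}. Expanding gives
\[
\bar\cE=\cE-\int\Big[n\log\bar\varrho-\bar\sigma+2w\cdot\bar w-\frac{n+\varrho}2|\bar w|^2+\Pi(\bar\varrho)+\Pi'(\bar\varrho)(\rho-\bar\sigma)\Big]dx .
\]
We have $\|\bar U\|_2\le Ct^{-3/4}$, $\|\bar U\|_\infty\le Ct^{-3/2}$ and $\|\nabla\bar U\|_2\le Ct^{-5/4}$. By \eqref{b1} and \eqref{rate}, the cubic terms in this integral and the term $\int\bar\sigma\dv E\,dx$ are $o(t^{-3/2})$. Using \eqref{f3} and \eqref{sg}, we get
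\[
\bar\cE=\cE-2(P_1U,\bar U)_*+\|\bar U\|_*^2+o(t^{-3/2})=\cE-\Gamma t^{-3/2}+o(t^{-3/2}).
\]
Since $\bar\cE\ge0$, this identity and \eqref{f4} prove both \eqref{limit} and \eqref{profile}.
\end{proof}

\section{Appendix}
\subsection{The Construction for the Fluid}
We use the construction of weak solutions to the compressible Navier-Stokes equations in \cite{Li,FNP} and \cite[Chapter 7]{NS}. On a ball with the no-slip condition, one adds a small diffusion to the continuity equation and a small artificial pressure, and solves the momentum equation by a Galerkin method. The three approximations are then removed in turn. Finally the ball exhausts $\R^3$, the solution being extended by $(\varrho,u)=(1,0)$. In each limit the energy bounds yield a subsequence along which $\varrho$ and the pressure converge strongly in $L^1_{loc}$, $u$ converges weakly in $L^2_tH^1_{loc}$, and $\varrho u$ and $\varrho u\otimes u$ converge in distributions to the expected limits.

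Apart from the energy balance, an external force enters these arguments in only two ways. It appears in the bound for $\partial_t(\varrho u)$ in a negative Sobolev space. It is also paired with the test fields of the pressure estimate and of the effective viscous flux identity. These fields are inverse divergences of functions of $\varrho$ that are bounded in $L^\infty_tL^r_{loc}$ with $r>3$. They are therefore locally bounded, and those of the flux identity converge locally uniformly. Consequently, each limit passage remains valid when the forces are bounded in $L^2(0,T;L^{5/4}_{loc})$.

\subsection{Global Existence}
\begin{proof}[\textbf{Proof of Theorem \ref{thE}}]
\emph{Step 1: approximation.} For $R\ge1$, let $\mathcal J$ be convolution with an even nonnegative mollifier at scale $1/R$. We pose the fluid equations on the ball $\{|x|<R\}$, with the force
\[
\mathcal F=-\varrho\,\mathcal J^2E+\mathcal J(j-n\mathcal Ju).
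\]
We pose the kinetic equation on $\R^6$, with $(E,u)$ replaced by $(\mathcal J^2E,\mathcal Ju)$ and with initial value $\min(F_0,RM)$. We define $E$ by
\[
\partial_tE=-\nabla\Delta^{-1}\dv(j-\varrho u),\qquad E(0)=E_0 .
\]

The initial value of $g=G/\sqrt M$ lies in $L^2(\R^6)$. For a given force $K$ bounded in $L^2\cap L^\infty(\R^3)$, the linear kinetic equation is solved by the variational method of \cite{Dg}, based on the identity
\[
\frac12\frac d{dt}\|g\|_2^2+\big\|(\nabla_v+\tfrac v2)g\big\|_2^2=\big(K(\sqrt M+g),(\nabla_v+\tfrac v2)g\big).
\]
The same estimate for differences shows that $g\in C_tL^2$ depends on $K$ in a locally Lipschitz way. The maximum principle gives $0\le F\le e^{3t}\|F_0\|_\infty$. At the Galerkin level, the coupled problem is therefore solved for a short time by a contraction in $(u,E)$.

Define $W$ with $\mathcal Ju$ in place of $u$. The chain rule gives
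\[
\frac d{dt}\int\Big(H+\frac12|\mathcal JE|^2\Big)dx+\int D\,dx=-\int\mathcal F\cdot u\,dx .
\]
The right side cancels the work of $\mathcal F$ on the fluid. So the total energy inequality holds, and the approximate solutions are global.

\emph{Step 2: the limits.} On $[0,T]$, the energy bound and the maximum principle bound $n$ in $L^\infty_tL^{5/3}_{loc}$. Since $|j-n\mathcal Ju|\le\sqrt{nD}$, the friction force is bounded in $L^2_tL^{5/4}_{loc}$. The density $n$ and the compactly supported velocity averages of $F$ are equicontinuous in time with values in distributions. Hence they are precompact in $C_tH^{-1}_{loc}$. This identifies the limits of $n\mathcal Ju$ and $F\mathcal Ju$. The bound on second moments identifies the limits of $n$ and $j$.

For fixed $R$, the field $\mathcal J^2E$ is bounded and Lipschitz in $(t,x)$. So the three fluid approximations can be removed as described above.

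After this, $\dv E-(n-\varrho)$ does not depend on $t$. It comes only from the truncation of the data, and it tends to zero in $L^2+L^{5/3}$ as $R\to\infty$. Thus $\mathcal J^2E$ is bounded in $L^\infty_t(W^{1,5/3}_{loc}\cap L^{15/4})$, uniformly in $R$. By the equation for $\partial_tE$, it is precompact in $C_tL^3_{loc}$. Hence $\mathcal F$ is bounded in $L^2_tL^{5/4}_{loc}$, and all terms containing the field converge as $R\to\infty$.

The limit solves \eqref{sys}. By convexity it satisfies
\begin{equation}\label{EI0}
\cE(t)+\int_0^t\cD\,d\tau\le\cE(0),\qquad\|F(t)\|_\infty\le e^{3t}\|F_0\|_\infty,\qquad t\ge0,
\end{equation}
and $\cE$ is lower semicontinuous in $t$.

\emph{Step 3: the inequality \eqref{EI}.} Let $s_0=0$. Given the solution up to time $s_l$, continue it by a solution that satisfies \eqref{EI0} from the initial time $s_l$. If $\cE(s_l)=0$, we stop. Otherwise put
\[
s_{l+1}=\inf\{s>s_l:\ \cE(s)+\cE(s)^2\le\cE(s_l)\}.
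\]
If $s_{l+1}=\infty$, we stop. If not, lower semicontinuity shows that $s_{l+1}>s_l$ and that the defining inequality holds at $s_{l+1}$. We then restart at $s_{l+1}$.

If the process never stops, then $\cE(s_l)\to0$. If in addition the times $s_l$ have a finite limit, we continue by the equilibrium after that limit. For $s\in[s_l,s_{l+1})$ and $t\ge s$, the resulting solution satisfies
\[
\cE(t)+\int_s^t\cD\,d\tau\le\cE(s_l)\le\cE(s)+\cE(s)^2 .
\]
It is therefore a finite energy weak solution.
\end{proof}

\end{document}
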